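\documentclass[10pt,reqno]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Img}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of quasimodular forms and Descartes' rule of signs]
{Zeros of the quasimodular forms $G_{\{2\}^n}$ and Descartes' rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Kina and Shin: the quasimodular form $G_{\{2\}^n}$ has exactly $n$ zeros on each of the half-lines $\Real(\tau)=0$ and $\Real(\tau)=1/2$, these zeros are simple, and they interlace with those of $G_{\{2\}^{n+1}}$. The original proof rests on the theory of bell-shaped functions. We replace that theory by one application of Descartes' rule of signs to a theta series truncated with binomial weights. The same argument covers both half-lines.
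\end{abstract}

\maketitle

\section{Introduction}

To count the zeros of a function on a curve, one has to produce some zeros and then exclude all others. For modular forms, the valence formula often takes care of the second step. In this paper, we carry out that step by elementary means for a family of quasimodular forms of unbounded depth.

\subsection{The zeros of Eisenstein series}
For $\tau$ in the upper half-plane $\HH$ and $x\in\RR$, write $q^x=e^{2\pi ix\tau}$. For even $k\geq2$, put
\begin{equation}\label{eq:Gk}
G_k(\tau)=\zeta(k)+\frac{(2\pi i)^k}{(k-1)!}\sum_{d,l\geq1}d^{k-1}q^{dl}.
\end{equation}
For $k\geq 4$, Rankin and Swinnerton-Dyer \cite{RS70} located the zeros of $G_k$ in the standard fundamental domain on the unit circle, by matching sign changes against the valence formula. Gun and Oesterl\'e \cite{GO22} treated the derivatives $G_k'$. The zeros of the quasimodular form $G_2$ are the subject of \cite{BS10,IJT14,WY14}.

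\subsection{Multiple Eisenstein series}
The multiple Eisenstein series of Gangl, Kaneko and Zagier \cite{GKZ06} are iterated sums over the lattice $\ZZ\tau+\ZZ$. Following \cite{KS26}, we define those of index $(2,\dots,2)$ by the generating series of Hoffman and Ihara \cite{HI17},
\begin{equation}\label{eq:def}
\sum_{n=0}^{\infty}G_{\{2\}^n}(\tau)X^n
=\exp\left(\sum_{m=1}^{\infty}(-1)^{m-1}\frac{G_{2m}(\tau)}{m}X^m\right).
\end{equation}
The form $G_{\{2\}^n}$ has weight $2n$ and depth $n$. It is a constant multiple of the series $U_{2n}$ in Ramanujan's lost notebook (see \cite{AOS25}), so it has the same zeros as the $n$-th derivative of $\eta^3$, where $\eta(\tau)=q^{1/24}\prod_{l\geq1}(1-q^l)$.

\subsection{Bell-shaped functions and earlier proofs}
A smooth function on $\RR$ which vanishes at $\pm\infty$, together with its derivatives, is called bell-shaped if its $n$-th derivative changes sign exactly $n$ times for every $n$. Kina and Shin \cite{KS26} proved Theorem \ref{thm:main} below by showing that the restrictions of $\eta^3$ to two vertical half-lines, normalized and extended by zero, are bell-shaped. They compute the two Fourier transforms by partial fractions, use Weierstrass products to obtain integral representations of their logarithms, and apply a criterion of Kwa\'snicki \cite[Theorem 1.1]{Kwa20}. The upper bound for the number of zeros comes from this criterion. Its proof uses the representation theory of Nevanlinna--Pick functions and the variation diminishing property of P\'olya frequency functions.

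The transforms found in \cite{KS26} allow two other routes. On the imaginary axis, the restriction is itself a P\'olya frequency function, so the classical theory of Schoenberg, Hirschman and Widder \cite{HW55} applies. On both half-lines, the restriction is a hitting time density of reflected Brownian motion, so one can appeal to Jedidi and Simon \cite{JS15}. Their theorem depends on Yamazato's factorization of hitting times and on total positivity.

\subsection{Summary of our results}
We prove the following two statements, which are Theorem 1.1 and Corollary 1.2 of \cite{KS26}, without any of these theories.

\begin{thm}[Kina--Shin]\label{thm:main}
Let $n\geq1$ and $*\in\{0,1/2\}$. Then $G_{\{2\}^n}$ vanishes at exactly $n$ points of the half-line $*+i\RR_{>0}$, and each of these zeros is simple.
\end{thm}

\begin{cor}[Kina--Shin]\label{cor:interlace}
Fix $*\in\{0,1/2\}$, and let $y_1^{(n)}>\dots>y_n^{(n)}$ be the imaginary parts of these zeros. Then, for every $n\geq 1$,
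\[
y_1^{(n+1)}>y_1^{(n)}>y_2^{(n+1)}>\dots>y_n^{(n)}>y_{n+1}^{(n+1)}.
\]
\end{cor}

The idea is as follows. Up to scaling, the restrictions of $\eta^3$ to the two half-lines are
\[
\sum_{j\in\ZZ}(-1)^j(cj+1)e^{-(cj+1)^2t},\qquad c=2,4.
\]
Multiply the $j$-th term by $\binom{2N}{N+j}/\binom{2N}{N}$. The coefficients of the resulting finite sum change sign $N$ times, so its $n$-th derivative has at most $N$ real zeros by Descartes' rule. The sum is also a finite difference of order $2N$, which places at least $N-n$ of these zeros at $t=0$. This leaves at most $n$ positive zeros, however large $N$ is.

The reduction to derivatives of $\eta^3$ is that of \cite{KS26}, and we include a direct proof of it. Passing sign changes through a limit is standard (see \cite[Section 2]{Kwa20}), and so is the final count by Rolle's theorem, which appears in \cite{JS15,KS26}. For $c=2$, the finite sums themselves are classical. Up to normalization, they are the convolutions of finitely many exponential densities used in \cite{HW55}, and also the alternating sums in the Touchard--Riordan formula, whose relation to the triple product is discussed in \cite{JK11}. Our contribution is Lemma \ref{lem:key}. Written as finite differences, the sums can be handled by Descartes' rule alone, and this works equally for $c=4$, where the limit is not a P\'olya frequency function. The other results of \cite{KS26}, on asymptotics and on zeros away from the two half-lines, are not considered here.

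\subsection{Organization of the paper}
Section \ref{sec:tools} lists the textbook facts that we use. Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:interlace}.

\section{Finite differences and number of zeros}

\subsection{Classical tools}\label{sec:tools}

The following is Descartes' rule for the positive roots of a polynomial, written in the variable $e^{-t}$; see \cite[Part V, Chapter 1]{PS76}.

\begin{thm}[Descartes' rule of signs]\label{thm:Descartes}
Let $0\leq\lambda_0<\dots<\lambda_s$ be integers, and let $a_0,\dots,a_s$ be nonzero real numbers. The number of real zeros of $\sum_{r}a_re^{-\lambda_rt}$, counted with multiplicity, is at most the number of sign changes in the sequence $a_0,\dots,a_s$.
\end{thm}

The difference operator $P(x)\mapsto P(x+1)-P(x)$ lowers the degree of a polynomial. Applying it $2N$ times gives
\begin{equation}\label{eq:difference}
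\sum_{j=-N}^{N}(-1)^j\binom{2N}{N+j}P(j)=0\qquad\text{if }\deg P<2N.
\end{equation}

We also use the Poisson summation formula for Schwartz functions, and Jacobi's triple product in the form \cite[\S21.3]{WW27}
\begin{equation}\label{eq:triple}
\sum_{m=0}^{\infty}(-1)^mq^{(2m+1)^2/8}\sin\bigl((2m+1)\pi z\bigr)
=q^{1/8}\sin(\pi z)\prod_{l=1}^{\infty}(1-q^l)(1-q^lw)(1-q^lw^{-1}),
\end{equation}
where $w=e^{2\pi iz}$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the known expression of $G_{\{2\}^n}$ as a quotient of theta series (compare \cite{AOS25,KS26}).

\begin{lem}\label{lem:theta}
For $n\geq0$, we have
\[
\eta(\tau)^3G_{\{2\}^n}(\tau)=\frac{\pi^{2n}}{(2n+1)!}\Theta_n(\tau),
\quad\text{where}\quad
\Theta_n(\tau)=\sum_{m=0}^{\infty}(-1)^m(2m+1)^{2n+1}q^{(2m+1)^2/8}.
\]
\end{lem}

\begin{proof}
For $|z|<\min(1,\Img\tau)$, absolute convergence and \eqref{eq:Gk} give
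\begin{align*}
-\sum_{m\geq1}\frac{G_{2m}(\tau)}{m}z^{2m}
&=-\sum_{m\geq1}\frac{\zeta(2m)}{m}z^{2m}
-\sum_{d,l\geq1}\frac{q^{dl}}{d}\sum_{m\geq1}\frac{2(2\pi idz)^{2m}}{(2m)!}\\
&=\log\frac{\sin\pi z}{\pi z}-\sum_{d,l\geq1}\frac{q^{dl}}{d}(w^d+w^{-d}-2).
\end{align*}
Hence \eqref{eq:def} with $X=-z^2$ reads
\[
\sum_{n\geq0}(-1)^nG_{\{2\}^n}(\tau)z^{2n}
=\frac{\sin\pi z}{\pi z}\prod_{l\geq1}\frac{(1-q^lw)(1-q^lw^{-1})}{(1-q^l)^2}.
\]
Multiply by $\pi z\,\eta(\tau)^3$, apply \eqref{eq:triple}, and compare the coefficients of $z^{2n+1}$.
\end{proof}

For $c\in\{2,4\}$ and $t>0$, define
\[
f_c(t)=\sum_{j\in\ZZ}(-1)^j(cj+1)e^{-(cj+1)^2t}.
\]
The series converges locally uniformly for $\Real t>0$, so $f_c$ is analytic and can be differentiated term by term. We have
\begin{equation}\label{eq:lines}
\Theta_n\left(\frac{4it}{\pi}\right)=\frac{(-1)^n}{2}f_2^{(n)}(t),
\qquad
\Theta_n\left(\frac12+\frac{4it}{\pi}\right)=(-1)^ne^{\pi i/8}f_4^{(n)}(t).
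\end{equation}
The first identity holds because the terms $j$ and $-j-1$ of $f_2$ are equal. For the second, the numbers $(-1)^m(2m+1)$ with $m\geq 0$ are exactly the numbers $4j+1$ with $j\in\ZZ$, and $e^{\pi i(4j+1)^2/8}=(-1)^je^{\pi i/8}$.

Since $\eta$ does not vanish on $\HH$, the zeros of $G_{\{2\}^n}$ on the two half-lines correspond, with their multiplicities, to the positive zeros of $f_2^{(n)}$ and $f_4^{(n)}$. From now on, we fix $c\in\{2,4\}$ and write $f=f_c$.

\begin{lem}\label{lem:ends}
For $n\geq0$, the function $f^{(n)}(t)$ tends to $0$ both as $t\to0^+$ and as $t\to\infty$, and it does not vanish identically on any open interval.
\end{lem}

\begin{proof}
As $t\to\infty$, the function $f^{(n)}(t)$ is asymptotic to a nonzero multiple of $e^{-t}$. By analyticity, only the limit at $0$ remains to be proved. Poisson summation, applied to $x\mapsto e^{\pi ix}(cx+1)e^{-(cx+1)^2t}$, gives the usual theta transformation
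\[
f(t)=\frac{1}{c^2}\left(\frac{\pi}{t}\right)^{3/2}
\sum_{k=1,3,5,\dots}k\sin\left(\frac{\pi k}{c}\right)e^{-\pi^2k^2/(4c^2t)}.
\]
Differentiating term by term, we get $f^{(n)}(t)=O\bigl(t^{-2n-3/2}e^{-\pi^2/(4c^2t)}\bigr)$ as $t\to0^+$.
\end{proof}

For $N\geq1$, put
\[
p_N(t)=\binom{2N}{N}^{-1}\sum_{j=-N}^{N}(-1)^j\binom{2N}{N+j}(cj+1)e^{-(cj+1)^2t}.
\]
The weights $\binom{2N}{N+j}/\binom{2N}{N}$ lie in $[0,1]$, and for fixed $j$ they tend to $1$ as $N\to\infty$. By dominated convergence,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}p_N^{(n)}(t)=f^{(n)}(t)\qquad(n\geq0,\ t>0).
\end{equation}

\begin{lem}\label{lem:key}
For $0\leq n<N$, the function $p_N^{(n)}$ has at most $n$ zeros in $(0,\infty)$.
\end{lem}

\begin{proof}
List the terms of $p_N$ in $N+1$ blocks,
\[
j=\ 0,-1\ \mid\ 1,-2\ \mid\ \cdots\ \mid\ N-1,-N\ \mid\ N.
\]
The corresponding values of $|cj+1|$ are $1\leq c-1<c+1\leq 2c-1<\dots<Nc+1$, and the coefficients in the block starting with $j=r$ have sign $(-1)^r$. When $c=2$, the two terms of a block merge without cancellation. Thus the coefficients of $p_N$ change sign exactly $N$ times. The same holds for $p_N^{(n)}$, because differentiation multiplies every coefficient by a negative number. By Theorem \ref{thm:Descartes}, $p_N^{(n)}$ has at most $N$ real zeros, counted with multiplicity.

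On the other hand, \eqref{eq:difference} with $P(x)=(cx+1)^{2k+1}$ shows that $p_N^{(k)}(0)=0$ for $0\leq k<N$. So $t=0$ is a zero of $p_N^{(n)}$ of multiplicity at least $N-n$, and there are at most $n$ other real zeros.
\end{proof}

For instance, if $c=4$ and $N=2$, then $6p_2(t)=6e^{-t}+12e^{-9t}-20e^{-25t}-7e^{-49t}+9e^{-81t}$. The coefficients change sign twice, and $t=0$ is a double zero.

\begin{restated}[Restated]
Let $n\geq1$ and $*\in\{0,1/2\}$. Then $G_{\{2\}^n}$ vanishes at exactly $n$ points of the half-line $*+i\RR_{>0}$, and each of these zeros is simple.
\end{restated}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:interlace}]
For $n\geq 0$, let $Z_n$ be the set of zeros of $f^{(n)}$ in $(0,\infty)$. Any $m\geq0$ distinct points of $Z_n$ cut $(0,\infty)$ into $m+1$ open intervals. By Lemma \ref{lem:ends}, on each of these intervals $f^{(n)}$ tends to $0$ at both ends and is not identically zero, so it is not monotone. Therefore
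\begin{equation}\label{eq:signs}
f^{(n+1)}\text{ takes both signs on each of the $m+1$ intervals.}
\end{equation}
In each interval, choose one point where $f^{(n+1)}>0$ and one where $f^{(n+1)}<0$. By \eqref{eq:limit}, for large $N$ the function $p_N^{(n+1)}$ has the same signs at these $2m+2$ points, so it has at least $m+1$ positive zeros. Lemma \ref{lem:key} gives $m+1\leq n+1$. Hence $|Z_n|\leq n$ for all $n\geq0$.

Now apply \eqref{eq:signs} with all the points of $Z_n$. Each component of $(0,\infty)\setminus Z_n$ contains a point of $Z_{n+1}$, so $|Z_{n+1}|\geq|Z_n|+1$. It follows that $|Z_n|=n$ for all $n\geq0$, and that $Z_{n+1}$ consists of exactly one point from each of the $n+1$ components. This is the interlacing property. In particular, $Z_{n+1}\cap Z_n=\emptyset$, so every positive zero of $f^{(n)}$ is simple. Lemma \ref{lem:theta} and \eqref{eq:lines} carry these statements over to $G_{\{2\}^n}$.
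\end{proof}

\end{document}
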